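# The boundary Harnack principle beyond Dini mean oscillation: second differences and one-sided conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u>0$ and $v$ solve divergence form elliptic equations and vanish on the graph of a function $\gamma$. Jeon and Vita proved that $v/u\in C^{k+1}$ when $D^{k+1}\gamma$ satisfies a triple Dini condition. Dong, Jeon and Vita weakened this to Dini mean oscillation. We show that, for every $k\ge0$, a Dini condition on the second differences of $D^k\gamma$ suffices. This is strictly weaker, and for $k\ge1$ the quotient belongs to the same Zygmund class as the boundary. At first order we also prove that a Dini *lower* bound on the second differences makes the quotient of two solutions of the homogeneous equation Lipschitz. This includes all convex domains, where the Hopf lemma can fail. Examples show that both results are sharp.

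## 1. Introduction

Let $n\ge2$ and let $\gamma:\mathbb R^{n-1}\to\mathbb R$ be $L$-Lipschitz, with $\gamma(0)=0$. Put $d(x)=x_n-\gamma(x')$ and
$$\Omega=\{d>0\},\qquad \Omega_R=\{|x'|<R,\ 0<d<R\},\qquad \Gamma_R=\{|x'|<R,\ d=0\}.$$
Let $A(x)$ be symmetric, with $\Lambda^{-1}I\le A\le\Lambda I$. We study $w=v/u$, where $u,v\in H^1(\Omega_4)$ satisfy
$$-\operatorname{div}(A\nabla v)=f,\quad -\operatorname{div}(A\nabla u)=g,\quad u>0\ \text{ in }\Omega_4,\qquad u=v=0\ \text{ on }\Gamma_4. \tag{1}$$
We use the Hopf condition $\partial_\nu u<0$ in its locally equivalent form
$$u\ge c_0d\quad\text{in }\Omega_4,\qquad c_0>0. \tag{2}$$

A function $\eta$ is *Dini* if $\int_0^1\eta(t)\,dt/t<\infty$. The *mean oscillation* of $F$ on a domain $D$ at scale $r$ is the supremum of $|E|^{-1}\int_E|F-F_E|$ over the sets $E=D\cap B_r(x)$, $x\in\overline D$. Here $F_E$ is the mean of $F$ on $E$. We say that $F$ is *DMO* if its mean oscillation is Dini.

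### Known results

If $f=g=0$, then $w$ is Hölder continuous with some small exponent [CFMS, JK]. For the Laplacian in sufficiently flat Lipschitz domains, the exponent is close to $1$ [T1]. The following higher order results assume (2).

* De Silva and Savin [DS] proved $w\in C^{k+1,\sigma}$ for $C^{k+1,\sigma}$ boundaries and $C^{k,\sigma}$ data, $0<\sigma<1$. Proofs through degenerate equations are in [TTV, Z].
* Jeon and Vita [JV, Theorem 1.6] proved $w\in C^{k+1}$ when $D^{k+1}\gamma$, $D^kA$, $D^kf$, $D^kg$ have a $j$-Dini modulus with $j\ge3$. This means that the operation $\omega\mapsto\int_0^r\omega(t)\,dt/t$ can be applied $j$ times. Their modulus for $D^{k+1}w$ is $(j-3)$-Dini.
* Dong, Jeon and Vita [DJV, Theorem 1.5] proved that $w\in C^{k+1}$ locally up to the boundary when these same derivatives are DMO. They also obtain, as in [TTV, JV], the boundary condition
$$2A\nabla w\cdot\nabla u+f-gw=0. \tag{3}$$

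To my knowledge, [DJV] is the best result so far on the regularity required of the boundary. The later boundary Harnack theorems in [DJ, V] treat parabolic equations and nodal sets, with Hölder or Lipschitz coefficients.

### New results

A *modulus* is a bounded function $\omega:(0,\infty)\to(0,\infty)$, constant on $[1,\infty)$, such that for some exponent $\alpha\in(0,1)$
$$\omega(t)\le\omega(r)\max(t/r,\,r/t)^\alpha\qquad(r,t>0). \tag{4}$$
The moduli of [JV] satisfy (4). A Dini mean oscillation $\eta$ on a Lipschitz domain is dominated, for any prescribed $\alpha$, by the Dini modulus
$$r^\alpha+\sup_{t\le1}\eta(t)\min(t/r,r/t)^\alpha\qquad(r\le1).$$
This majorant is Dini because $\eta(s)\le C\eta(t)$ for $s\le t\le2s$, so the suprema of $\eta$ over dyadic intervals are summable.

For a bounded Lipschitz domain $D$ and an integer $m\ge1$, the Zygmund class $Z^m_\omega(D)$ consists of those $F\in C(\overline D)$ whose differences of order $m+1$ satisfy
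$$|\Delta_h^{m+1}F(x)|\le K|h|^m\omega(|h|)\quad\text{whenever }[x,x+(m+1)h]\subset D.$$
The norm is $\|F\|_\infty$ plus the least such $K$. The condition holds if the second differences of $D^{m-1}F$ are $O(|h|\omega(|h|))$.

**Theorem A.** *Assume (1) and (2). Let $k\ge0$, let $\omega$ be a modulus, and let $\gamma\in Z^{k+1}_\omega(B_4')$.*

*(i) If $k\ge1$ and $A,f,g\in Z^k_\omega(\Omega_4)$, then*
$$\|w\|_{Z^{k+1}_\omega(\Omega_1)}\le C\big(\|v\|_{L^2(\Omega_4)}+\|f\|_{Z^k_\omega(\Omega_4)}\big).$$
*The constant depends only on $n,k,\Lambda,\omega,c_0,\|u\|_{L^2}$ and the norms of $\gamma,A,g$. No Dini condition is needed for this estimate. If $\omega$ is Dini, then $w\in C^{k+1}(\overline{\Omega_1})$, and $D^{k+1}w$ has modulus of continuity $O\big(\int_0^r\omega(t)\,dt/t\big)$.*

*(ii) If $k=0$, $\omega$ is Dini, and $A,f,g$ are DMO, then $w\in C^1(\overline{\Omega_1})$.*

*In both cases (3) holds on $\Gamma_1$.*

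For every $k$, these hypotheses are strictly weaker than those of [DJV]; see Lemma 6(e) and Example 1. For instance, suppose $\partial_1^{k+1}\gamma=\sum_jj^{-p}\cos(2^jx_1)$. Then [JV] requires $p>4$, [DJV] requires $p>3/2$, and Theorem A requires $p>1$. The $C^{k+1}$ conclusion fails for $p=1$.

The second theorem needs neither a $C^1$ boundary nor the Hopf condition.

**Theorem B.** *Assume (1) with $f=g=0$, and let $A$ be DMO. Let $\omega$ be a modulus with $\omega(0+)=0$, and suppose only that*
$$\gamma(x'+h)+\gamma(x'-h)-2\gamma(x')\ge-|h|\,\omega(|h|)\qquad(x'\pm h\in B_4'). \tag{5}$$
*Then*
$$|\nabla w(x)|\le C\,\frac{\|v\|_{L^2(\Omega_4)}}{u(e_n)}\,\exp\Big(C\int_{d(x)}^1\frac{\omega(t)}t\,dt\Big)\qquad(x\in\Omega_1),$$
*where $C$ depends only on $n,\Lambda,L,\omega$ and the mean oscillation of $A$. In particular, if $\omega$ is Dini, then $w$ is Lipschitz on $\overline{\Omega_1}$.*

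There is no smallness assumption on $L$. Condition (5) with a Dini modulus holds for convex functions and for all the boundaries in [DJV]. It is preserved by finite sums and maxima, so edges and corners are allowed.

Section 4 shows that the Dini condition is needed for the Lipschitz bound. It also shows that, in Theorem B, "Lipschitz" cannot be replaced by "$C^1$", and that even a constant $f\ne0$ cannot be allowed.

### Method and credit

For Theorem B we rescale the solutions around a boundary point and multiply them by a Gaussian, as in Poon's frequency function [P]. They then approximately follow the heat flow of a harmonic oscillator on a moving domain, with time $\log(1/r)$. On a convex domain this oscillator has spectral gap at least $1$, by Brascamp and Lieb [BL]. A gap of $1$ corresponds exactly to Lipschitz decay of the quotient. The main new step is Proposition 5: the positive solution follows the moving ground state with an integrable error, because the first eigenvalues telescope.

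The use of log-concavity to estimate quotients of eigenfunctions goes back to [SWYY]. For the Laplacian in planar convex domains, Theorem B also follows by conformal mapping. Related one-sided estimates for a single solution are in [LXZ, T2].

Theorem A(i) combines the degenerate equation of [TTV] with an interpolation argument. Theorem A(ii) is reduced to the flat case of [DJV] by the mollified flattening of Nečas and Dahlberg–Kenig–Stein.

## 2. Proof of Theorem B

### 2.1. Preliminaries

Replace $\gamma$ by $\max\{\gamma,L(7|x'|-16)\}$. This function equals $\gamma$ on $B_2'$ and equals the convex function $L(7|x'|-16)$ outside $B'_{8/3}$. The second difference of a maximum at $x'$ is at least that of the function attaining the maximum there. Hence (5) now holds for all $x'$ and $|h|\le1$. After multiplying $\omega$ by a constant, it holds for all $h$. From now on we use the equation only in $\Omega_2$.

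Normalize $u(e_n)=\|v\|_{L^2}=1$. The classical boundary Harnack principle gives
$$|w|\le C\quad\text{in }\Omega_{3/2}. \tag{6}$$
Fix a point of $\Gamma_1$, translate it to the origin, and put $m(r)=u(re_n)$. Below, $p$ denotes any linear combination of $u$ and $v$, extended by zero below the graph.

We use the following standard facts. The constants $\rho_0,c_1,\kappa>0$ and $l>2$ depend only on $n,\Lambda,L$, and $\rho_0$ is so small that (6) holds on $\Omega\cap B_{4\rho_0}$.

**(F1)** Carleson and Harnack estimates [CFMS]. If $r\le\rho_0$ and $|ry|\le4\rho_0$, then $u(ry)\le Cm(r)(1+|y|)^\kappa$. If $K\geq1$, $|y|\le K$, $d(ry)\ge r/K$ and $Kr\le\rho_0$, then $u(ry)\ge c(K)m(r)$.

**(F2)** Boundary Harnack principle [CFMS]. For $r\le\rho_0$,
$$\sup_{\Omega\cap B_{c_1r}}|p/u|\le \frac C{m(r)}\Big(r^{-n}\int_{B_r}p^2\Big)^{1/2}.$$
Here and in (6), a sign-changing solution is first dominated by a positive one, using local boundedness and the maximum principle.

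**(F3)** Caccioppoli and Meyers estimates [M]. For $\rho\le2\rho_0$,
$$\Big(\rho^{-n}\int_{B_\rho}|\nabla p|^l\Big)^{1/l}\le C\rho^{-1}\sup_{B_{2\rho}}|p|.$$

**(F4)** Interior gradient estimate for DMO coefficients [DK]. If the equation holds in the double $2W$ of a ball $W$, then $|W|\sup_W|\nabla p|^2\le C\int_{2W}|\nabla p|^2$.

Let $\omega_A$ be a Dini modulus that dominates the mean oscillation of $A$ and has exponent $\delta=(l-2)/(2l)$ in (4). Let $A_\rho$ be the mean of $A$ on $\Omega\cap B_\rho$.

**Lemma 1.** *For $\rho\le\rho_0$,*
$$\int_{\Omega\cap B_\rho}|A-A_\rho|\,|\nabla p|^2\le C\omega_A(\rho)\rho^{n-2}\sup_{B_{4\rho}}p^2.$$

*Proof.* Cover $\Omega\cap B_\rho$ by Whitney balls $W=B_\tau(x)$, with $x\in\Omega\cap B_\rho$ and $\tau=\operatorname{dist}(x,\partial\Omega)/10$, whose doubles have bounded overlap. Comparing means over successive doublings of $W$ gives
$$\frac1{|W|}\int_W|A-A_\rho|\le C\sum_{i\ge0,\ 2^i\tau\le4\rho}\omega_A(2^i\tau)\le C\omega_A(\rho)(\rho/\tau)^\delta .$$
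By (F4), the integral in the lemma is therefore at most $C\omega_A(\rho)\int_{\Omega\cap B_{2\rho}}(\rho/d)^\delta|\nabla p|^2$. Since $\delta l/(l-2)=1/2$, Hölder's inequality and (F3) finish the proof. ∎

### 2.2. The harmonic oscillator

In the rest of Section 2, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R^n)$. For a constant symmetric matrix $B$ with $\Lambda^{-1}I\le B\le\Lambda I$, define
$$\mathcal E_B(\psi)=\int B\nabla\psi\cdot\nabla\psi+\tfrac14(B^{-1}y\cdot y)\,\psi^2\,dy.$$
We use the same symbol for the bilinear form.

For continuous $\varphi:\mathbb R^{n-1}\to\mathbb R$, let $\mathcal V[\varphi]$ be the closure of $C_c^\infty(\{y_n>\varphi(y')\})$ in the norm $\mathcal E_B^{1/2}$. This space embeds compactly in $L^2$. Let $\lambda_1(\varphi;B)$ and $\lambda_2(\varphi;B)$ be the first two eigenvalues of $\mathcal E_B$ on it. The *ground state* is the nonnegative first eigenfunction of norm one. Put $q(y')=1+|y'|^2$.

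**Lemma 2.** *(a) If $\varphi$ is convex, then $\lambda_2(\varphi;B)-\lambda_1(\varphi;B)\ge1$.*

*(b) Suppose $\varphi\le Kq$, $\tilde\varphi\le\varphi+\varepsilon q$ and $|B-\tilde B|\le\varepsilon\le1$. Then, for $i=1,2$ and $C=C(n,\Lambda,K)$,*
$$\lambda_i(\varphi;B)\le C,\qquad \lambda_i(\tilde\varphi;\tilde B)\le\lambda_i(\varphi;B)+C\varepsilon.$$

*Proof.* (a) This is a known consequence of [BL]. By a linear change of variables and exhaustion, we may assume that $B=I$ and that the domain is bounded and convex.

The ground state $\psi_1$ is $e^{-|y|^2/4}$ times a log-concave function [BL, §6]. Indeed, conjugation by the Gaussian gives the Ornstein–Uhlenbeck operator, whose Dirichlet semigroup on a convex set preserves log-concavity. By the Brascamp–Lieb inequality [BL, Theorem 4.1], the measure $\psi_1^2\,dy$ therefore satisfies the Poincaré inequality with constant $1$. For every test function $\psi$,
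$$\mathcal E_I(\psi)-\lambda_1\|\psi\|^2=\int|\nabla(\psi/\psi_1)|^2\psi_1^2\ge\|\psi\|^2-\langle\psi,\psi_1\rangle^2 .$$
This proves (a).

(b) The first bound follows from $\mathcal V[Kq]\subset\mathcal V[\varphi]$.

Let $\psi$ be a normalized eigenfunction with eigenvalue $\lambda\le C$. Testing its equation with $\zeta^2\psi$, where $\zeta=\min(1+|y|,R)$, gives
$$\mathcal E_B(\zeta\psi)=\lambda\|\zeta\psi\|^2+\int (B\nabla\zeta\cdot\nabla\zeta)\psi^2\le C.$$
Letting $R\to\infty$ yields
$$\int(1+|y|)^2|\nabla\psi|^2+(1+|y|)^4\psi^2\le C. \tag{7}$$
The same bound then holds for every unit vector $\psi$ in the span of the first $i$ eigenfunctions.

For such $\psi$, put $\tilde\psi(y)=\psi(y',y_n-\varepsilon q(y'))$. This shear preserves volume, so $\|\tilde\psi\|=1$. A change of variables bounds $\mathcal E_{\tilde B}(\tilde\psi)-\mathcal E_B(\psi)$ by $C\varepsilon$ times the left side of (7). Also $\tilde\psi\in\mathcal V[\varphi+\varepsilon q]\subset\mathcal V[\tilde\varphi]$. The min–max principle gives the claim. ∎

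### 2.3. The rescaled domains

Write
$$r=e^{-s},\qquad \gamma^s(y')=\gamma(ry')/r,\qquad \varepsilon_j=\omega(e^{-j})+\omega_A(e^{-j}).$$
Throughout, $j\ge j_0$ is an integer and $s\in[j,j+1]$. The integer $j_0$ is large and depends only on the data in Theorem B. By (4), $\varepsilon_{j+1}\asymp\varepsilon_j$ and $r\le C\varepsilon_j$. Also $\varepsilon_j\to0$.

**Lemma 3.** *The function $\gamma^s$ differs from a convex function by at most $C\varepsilon_jq$. Moreover, for a constant $C_0$,*
$$\gamma^{j+1}-C_0\varepsilon_jq\le\gamma^s\le\gamma^j+C_0\varepsilon_jq. \tag{8}$$

*Proof.* We use the argument of Hyers and Ulam [HU]. By (4) and (5), the second differences of $\gamma^j$ are at least $-\varepsilon_j(1+|h|^2)$. Those of $\varphi=\gamma^j+\frac12\varepsilon_j|y'|^2$ are therefore at least $-\varepsilon_j$.

On any segment, let $S$ be the maximum of $\varphi$ minus its chord. Take the second difference centered at a maximum point and reaching the nearer endpoint. It gives $2S\le S+\varepsilon_j$, so $S\le\varepsilon_j$. By induction,
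$$\varphi\Big(\sum t_iy_i'\Big)\le\sum t_i\varphi(y_i')+n\varepsilon_j$$
for convex combinations of at most $n+1$ points. By Carathéodory's theorem, the convex envelope of $\varphi$ lies within $n\varepsilon_j$ of $\varphi$.

Subtracting a constant, we get a convex function $H$ with $H(0)=0$ and $|H-\gamma^j|\le C\varepsilon_jq$. With $\tau=e^{s-j}\in[1,e]$, this implies $|\gamma^s-\tau H(\cdot/\tau)|\le C\varepsilon_jq$. The convex function $\tau H(\cdot/\tau)$ is nonincreasing in $\tau$, which gives (8). ∎

Let $B(s)$ be the piecewise affine function with $B(j)=A_{e^{-j}}$. Comparing means and using (4), we have
$$|B'(s)|\le C\varepsilon_j,\qquad |B(s)-A_{Rr}|\le CR\varepsilon_j\quad(1\le R\le\rho_0/r). \tag{9}$$
Write $\mathcal E_s=\mathcal E_{B(s)}$, $\mathcal V_s=\mathcal V[\gamma^s]$ and $\lambda_i(s)=\lambda_i(\gamma^s;B(s))$. By (8),
$$\mathcal V_j^{\rm in}:=\mathcal V[\gamma^j+C_0\varepsilon_jq]\ \subset\ \mathcal V_s\ \subset\ \mathcal V_j^{\rm out}:=\mathcal V[\gamma^{j+1}-C_0\varepsilon_jq].$$
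Let $\lambda_j^{\rm in}\ge\lambda_j^{\rm out}$ be the first eigenvalues of $\mathcal E_j$ on the inner and outer spaces, with ground states $\phi_j$ and $\phi_j^{\rm out}$. Set
$$\eta_j=\lambda_j^{\rm in}-\lambda_j^{\rm out}+\varepsilon_j\ge\varepsilon_j.$$
By Lemmas 2 and 3, all these eigenvalues are bounded, and
$$\lambda_2(s)-\lambda_1(s)\ge1-C\varepsilon_j,\qquad |\lambda_1(s)-\lambda_j^{\rm in}|+|\lambda_1(s)-\lambda_j^{\rm out}|\le C\eta_j. \tag{10}$$
For the same reason, the spectral gap of $\mathcal E_j$ on $\mathcal V_j^{\rm out}$ is at least $1/2$.

Lemma 2(b) also gives $\eta_j\le\lambda_1(j)-\lambda_1(j+1)+C\varepsilon_j$. The eigenvalue differences telescope, so
$$\sum_{j=j_0}^J\eta_j\le C+C\sum_{j=j_0}^J\varepsilon_j. \tag{11}$$

### 2.4. The evolution equation

Fix $\chi\in C_c^\infty(B_{\rho_0})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{\rho_0/2}$. The *transform* of $p$ is
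$$P(s)(y)=(\chi p)(ry)\,G(y),\qquad G(y)=\exp\big(-\tfrac14B(s)^{-1}y\cdot y\big).$$
We have $P(s)\in\mathcal V_s$. The map $s\mapsto P(s)\in L^2$ is continuous and piecewise $C^1$, because $\chi p$ is a compactly supported $H^1$ function. For $\psi\in\mathcal V_s$, define $\mathcal R(p;\psi)$ by
$$\langle P',\psi\rangle=-\mathcal E_s(P,\psi)+\tfrac n2\langle P,\psi\rangle+\mathcal R(p;\psi). \tag{12}$$

**Lemma 4.** *Suppose that, at a given $s$, we have $|p(ry)|\le M(1+|y|)^{\kappa+1}$ for $|ry|\le4\rho_0$. Then*
$$\mathcal E_s(P)\le CM^2,\qquad|\mathcal R(p;\psi)|\le CM\sqrt{\varepsilon_j\,\mathcal E_s(\psi)},\qquad|\mathcal R(p;P)|\le C\varepsilon_jM^2.$$

*Proof.* Write $\tilde p(y)=(\chi p)(ry)$, $\tilde A(y)=A(ry)$ and $B=B(s)$. For $1\le R\le\rho_0/r$, (F3), Lemma 1 and (9) give
$$\int_{B_R}(|\nabla\tilde p|^2+\tilde p^2)\le CR^CM^2,\qquad\int_{B_R}|B-\tilde A|(|\nabla\tilde p|^2+\tilde p^2)\le C\varepsilon_jR^CM^2. \tag{13}$$
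These polynomial bounds can be summed over dyadic annuli against the Gaussian. In particular, $\mathcal E_s(P)\le CM^2$.

Integration by parts gives
$$\mathcal E_s(P,\psi)-\tfrac n2\langle P,\psi\rangle=\int G\,B\nabla\tilde p\cdot\nabla\psi+\tfrac12\int\psi G\,y\cdot\nabla\tilde p.$$
Since $P'=-G\,y\cdot\nabla\tilde p+\tilde p\,\partial_sG$, it follows that
$$\mathcal R(p;\psi)=\int(B-\tilde A)\nabla\tilde p\cdot\nabla(\psi G)+\int\tilde A\nabla\tilde p\cdot\nabla(\psi G)+\int\tilde p\,\psi\,\partial_sG.$$

The third term is $O(\varepsilon_jM\|\psi\|)$, because $|\partial_sG|\le C\varepsilon_j|y|^2G$.

In the second term, the equation for $p$ leaves only terms containing $\nabla\chi$. These are supported in $|y|\ge\rho_0/(2r)$. Gaussian decay bounds them by $CrM\mathcal E_s(\psi)^{1/2}\le C\varepsilon_jM\mathcal E_s(\psi)^{1/2}$.

For the first term and general $\psi$, use Cauchy–Schwarz, the bound $|B-\tilde A|^2\le C|B-\tilde A|$, and (13). For $\psi=P$, use (13) directly, together with
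$$|\nabla(PG)|\le C(1+|y|)(|\nabla\tilde p|+|\tilde p|)G^2.$$
This gives the two stated bounds on $\mathcal R$. ∎

### 2.5. The positive solution follows the ground state

Let $U$ and $V$ be the transforms of $u$ and $v$. By (F1), $\|U\|\asymp m(r)$, and Lemma 4 applies to $u$ with $M=C\|U\|$. Put
$$\hat U=U/\|U\|,\qquad N=\mathcal E_s(\hat U)\le C,\qquad X(s)=N-\lambda_1(s)\ge0.$$

**Proposition 5.** *For every $J\ge j_0$,*
$$\int_{j_0}^{J+1}X(s)\,ds\le C+C\sum_{j=j_0}^J\varepsilon_j .$$

*Proof.* **Step 1: closeness to $\phi_j$.** Let $\psi\in\mathcal V_j^{\rm out}$ be nonnegative with $\|\psi\|=1$. Put $t=\langle\psi,\phi_j^{\rm out}\rangle\in[0,1]$. The spectral gap gives
$$\mathcal E_j(\psi)-\lambda_j^{\rm out}\ge\tfrac12(1-t^2)\ge\tfrac12(1-t).$$
Hence
$$\mathcal E_j(\psi-\phi_j^{\rm out})=\mathcal E_j(\psi)-\lambda_j^{\rm out}+2\lambda_j^{\rm out}(1-t)\le C\big(\mathcal E_j(\psi)-\lambda_j^{\rm out}\big).$$

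Apply this to $\hat U(s)$, $\phi_j$ and $\phi_{j+1}$. The last function is admissible because $\mathcal V_{j+1}^{\rm in}\subset\mathcal V_{j+1}\subset\mathcal V_j^{\rm out}$. It satisfies $\mathcal E_j(\phi_{j+1})\le\lambda_1(j+1)+C\varepsilon_j$, by Lemma 2(b) and (9). Using (9), (10) and the triangle inequality, we obtain
$$\mathcal E_s(\hat U-\phi_j)\le C(X+\eta_j),\qquad\|\phi_{j+1}-\phi_j\|^2\le C\eta_j. \tag{14}$$

**Step 2: a lower bound for $a(s)=\langle\hat U(s),\phi_j\rangle$.** Let
$$E=\{|y|\le K,\ y_n-\gamma^s(y')\ge1/K\}.$$
We have $\phi_j\in\mathcal V_s$ and $\mathcal E_s(\phi_j)\le C$. The potential term and the Poincaré inequality on vertical segments give $\int_{E^c}\phi_j^2\le CK^{-2}$. Fix $K$ so that this is at most $1/2$.

By Sobolev's inequality, $\phi_j$ is bounded in a Lebesgue space of exponent greater than $2$. Hölder's inequality then gives $\int_E\phi_j\ge c$. By (F1), $\hat U\ge c$ on $E$. Thus $a(s)\ge a_0$ for a uniform constant $a_0>0$.

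**Step 3: a differential inequality.** Test the eigenvalue equation of $\phi_j$ with $\min(\hat U,\phi_j/t)\in\mathcal V_j^{\rm in}$. Discard the nonnegative gradient term on $\{\hat U\ge\phi_j/t\}$ and let $t\downarrow0$. This gives
$$\mathcal E_j(\hat U,\phi_j)\le\lambda_j^{\rm in}a.$$

The function $\psi=\phi_j-a\hat U$ lies in $\mathcal V_s$ and is orthogonal to $U$. Since $1-a=\frac12\|\hat U-\phi_j\|^2$, (14) gives $\mathcal E_s(\psi)\le C(X+\eta_j)$. By (12) and Lemma 4,
$$
\begin{aligned}
a'=\frac{\langle U',\psi\rangle}{\|U\|}&=aN-\mathcal E_s(\hat U,\phi_j)+\frac{\mathcal R(u;\psi)}{\|U\|}\\
&\ge a(N-\lambda_j^{\rm in})-C\varepsilon_j-C\sqrt{\varepsilon_j(X+\eta_j)}\\
&\ge\tfrac12a_0X-C\eta_j .
\end{aligned}
$$
The last line uses (10), Step 2 and Young's inequality.

Put $\theta=1-a$. Since $\theta\le C(X+\eta_j)$, there is a uniform $c>0$ such that
$$\theta'\le-c\theta-cX+C\eta_j\quad\text{on }(j,j+1).$$
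Multiplying by $e^{c(s-j)}$ and integrating gives
$$e^c\theta(j+1)+c\int_j^{j+1}X\le\theta(j)+C\eta_j.$$

**Step 4: summation.** Let $\theta_j=\frac12\|\hat U(j)-\phi_j\|^2\le1$. In Step 3 we have $\theta(j)=\theta_j$ and $\theta(j+1)=\frac12\|\hat U(j+1)-\phi_j\|^2$. By (14) and Young's inequality, $\theta_{j+1}\le e^c\theta(j+1)+C\eta_j$. Therefore
$$\theta_{j+1}+c\int_j^{j+1}X\le\theta_j+C\eta_j.$$
Sum over $j$ and use (11). ∎

### 2.6. Decay of the quotient

Define
$$b(s)=\frac{\langle V,U\rangle}{\|U\|^2},\qquad Z=V-bU,\qquad Q=\frac{\|Z\|^2}{\|U\|^2},$$
and put $F(s)=e^{2s}Q(s)$ and $F^*(s)=1+\max_{[j_0,s]}F$. By (6), $|b|+Q\le C$. At a fixed time $s$, $Z(s)$ is the transform of the solution $z=v-b(s)u$.

For $j_0\le t\le s$, apply (F2) to $v-b(t)u$. This gives
$$|w-b(t)|\le C\sqrt{Q(t)}\le Ce^{-t}\sqrt{F^*(s)}\quad\text{on }\Omega\cap B_{c_1e^{-t}}.$$
These sets are nested and nonempty. Using (6) outside the largest of them, we get $|w(x)-b(s)|\le C(r+|x|)\sqrt{F^*(s)}$ on $\Omega\cap B_{4\rho_0}$. By (F1), $z$ therefore satisfies the hypothesis of Lemma 4 with
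$$M=C\,r\,m(r)\sqrt{F^*(s)}. \tag{15}$$

Since $Z\perp U$, the term containing $b'$ drops out of the derivative of $\|Z\|^2$. Equation (12) and Lemma 4 give
$$
\begin{aligned}
\tfrac12Q'&=NQ-\frac{\mathcal E_s(Z)}{\|U\|^2}+\frac{\mathcal R(z;Z)-Q\,\mathcal R(u;U)}{\|U\|^2}\\
&\le NQ-\frac{\mathcal E_s(Z)}{\|U\|^2}+C\varepsilon_jr^2F^*.
\end{aligned}
$$
The energies of two orthonormal vectors in $\mathcal V_s$ sum to at least $\lambda_1(s)+\lambda_2(s)$. By (10),
$$\frac{\mathcal E_s(Z)}{\|U\|^2}-NQ\ge\big(\lambda_1(s)+\lambda_2(s)-2N\big)Q\ge(1-C\varepsilon_j-2X)Q.$$
Consequently $F'\le(4X+C\varepsilon_j)F^*$.

Integrate this inequality, take the maximum over $[j_0,s]$, and apply Gronwall's lemma. By Proposition 5 and the Dini property of $\omega_A$,
$$F^*(s)\le C\exp\Big(C\sum_{j_0\le i\le s}\varepsilon_i\Big)\le C\exp\Big(C\int_r^1\frac{\omega(t)}t\,dt\Big).$$

Finally, $\nabla w=\nabla z/u-z\nabla u/u^2$. By (15), (F1), (F3) and (F4),
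$$|\nabla w(re_n)|\le C\sqrt{F^*(s)}.$$
The boundary point was arbitrary, so this proves the gradient estimate where $d\le e^{-j_0}$. Elsewhere it follows from (6) and interior estimates. Since $\Omega_1$ is bi-Lipschitz equivalent to a cylinder, a bounded gradient gives a Lipschitz bound. Theorem B is proved. ∎

## 3. Proof of Theorem A

Fix $\beta\in(\alpha,1)$, with $\alpha$ as in (4), and write $Z^m=Z^m_\omega$. For noninteger $\sigma$, $C^\sigma$ denotes the Hölder space of order $\sigma$. Let $\mathcal C_R=B_R'\times(0,R)$ and $\Phi(x)=(x',x_n+\gamma(x'))$, so that $\Phi(\mathcal C_R)=\Omega_R$. In this section a subscript $r$ denotes an approximation at scale $r$.

### 3.1. The Zygmund classes

Johnen and Scherer [JS] proved that, on a bounded Lipschitz domain, the modulus of smoothness of order $m+1$ is equivalent to the corresponding $K$-functional. Thus $F\in Z^m$ if and only if there are functions $F_r$, $0<r\le1$, with
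$$\|F-F_r\|_\infty\le Cr^m\omega(r),\qquad\|F_r\|_{W^{m+1,\infty}}\le C\omega(r)/r. \tag{16}$$
The best constant in (16) is equivalent to the norm of $F$.

**Lemma 6.** *Let $m\ge1$. The following statements hold, with corresponding bounds on the norms.*

*(a) The functions in (16) satisfy*
$$\|F-F_r\|_{C^{m-\beta}}\le Cr^\beta\omega(r),\qquad\|F_r\|_{C^{m+\beta}}\le Cr^{-\beta}\omega(r). \tag{17}$$
*Conversely, (17) for all small $r$ implies $F\in Z^m$.*

*(b) If $\omega$ is Dini and $F\in Z^m$, then $F\in C^m$, and $D^mF$ has modulus of continuity $C\int_0^r\omega(t)\,dt/t$.*

*(c) $Z^m$ is an algebra, $Z^{m+1}\subset Z^m$, and differentiation maps $Z^{m+1}$ into $Z^m$. For $i=0,1$, the operator $F\mapsto\int_0^1t^iF(x',tx_n)\,dt$ preserves $Z^m(\mathcal C_R)$.*

*(d) If $\gamma\in Z^{\max(m,2)}(B_R')$, then $F\in Z^m(\Omega_R)$ if and only if $F\circ\Phi\in Z^m(\mathcal C_R)$.*

*(e) If $F\in C^m(\overline D)$ and $D^mF$ has mean oscillation $O(\omega)$, then $F\in Z^m(D)$.*

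*Proof.* Interpolating between the two bounds in (16) gives
$$\|F_r-F_{r/2}\|_{C^\sigma}\le Cr^{m-\sigma}\omega(r)\qquad(0\le\sigma<m+1). \tag{18}$$

(a) Sum (18) over the dyadic scales below $r$ with $\sigma=m-\beta$, and over those above $r$ with $\sigma=m+\beta$. By (4), this gives (17). For the converse, take $r=|h|$ in
$$|\Delta_h^{m+1}F|\le C|h|^{m-\beta}\|F-F_r\|_{C^{m-\beta}}+C|h|^{m+\beta}\|F_r\|_{C^{m+\beta}}.$$

(b) Summing (18) with $\sigma=m$ gives $\|F-F_r\|_{C^m}\le C\int_0^r\omega(t)\,dt/t$. The oscillation of $D^mF_r$ at distance $r$ is at most $C\omega(r)$, which is bounded by a multiple of the same integral.

(c) Products satisfy (16), by the standard inequality
$$\|FH\|_{W^{m+1,\infty}}\le C\big(\|F\|_\infty\|H\|_{W^{m+1,\infty}}+\|H\|_\infty\|F\|_{W^{m+1,\infty}}\big).$$
Since $\omega$ is bounded, (18) gives $Z^{m+1}\subset C^{m+\beta}\subset Z^m$. The statement on derivatives follows from (a). The integral operators are bounded in both norms in (16).

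(d) Extend $F_r$ to $\mathbb R^n$ by Stein's extension operator. Let $\gamma_r$ approximate $\gamma$ as in (16), at order $\max(m,2)$, and define $\Phi_r$ using $\gamma_r$. Then
$$\|F\circ\Phi-F_r\circ\Phi_r\|_\infty\le\|F-F_r\|_\infty+\|\nabla F_r\|_\infty\|\gamma-\gamma_r\|_\infty.$$

If $m\ge2$, then $F_r$ and $\gamma_r$ are bounded in $C^1$. The chain rule and interpolation [H, Appendix A] give
$$\|F_r\circ\Phi_r\|_{W^{m+1,\infty}}\le C\big(1+\|F_r\|_{W^{m+1,\infty}}+\|\gamma_r\|_{W^{m+1,\infty}}\big).$$

If $m=1$, then (18) gives $\|F_r\|_{C^1}+\|\gamma_r\|_{C^2}\le C\log(e/r)$, while $\|\gamma-\gamma_r\|_\infty\le Cr^2\omega(r)$. Since $\omega(r)\ge\omega(1)r^\alpha$,
$$\|F_r\circ\Phi_r\|_{W^{2,\infty}}\le C\omega(r)/r+C\log^2(e/r)\le C\omega(r)/r.$$

In both cases (16) holds for $F\circ\Phi$. The same argument applies to $\Phi^{-1}$, with $-\gamma$ in place of $\gamma$.

(e) Let $H$ be a derivative of $F$ of order $m-1$. Fix $x\in D$ and a small $r$. Let $\ell$ be a linear function whose gradient is the mean of $\nabla H$ on $D\cap B_r(x)$.

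Since $D$ is Lipschitz, every point of $D\cap B_r(x)$ is the limit of a chain of uniformly overlapping balls in $D\cap B_{Cr}(x)$. The chains can be chosen to start at a common ball and to have radii comparable to $\vartheta^ir$, for a fixed $\vartheta<1$. As in Lemma 1, the mean of $|\nabla(H-\ell)|$ on the $i$-th ball is at most $C\vartheta^{-i\alpha}\omega(r)$. Poincaré's inequality along the chains gives
$$\operatorname{osc}_{D\cap B_r(x)}(H-\ell)\le Cr\omega(r)\sum_i\vartheta^{i(1-\alpha)}\le Cr\omega(r).$$
Thus $|\Delta_h^2H|\le C|h|\omega(|h|)$. Integrating $m-1$ times in the direction $h$ gives $F\in Z^m$. ∎

### 3.2. A Schauder estimate without loss

Consider weak solutions $p\in H^1(\mathcal C_R,x_n^a\,dx)$ of
$$-\operatorname{div}(x_n^aA\nabla p)=\operatorname{div}(x_n^a\mathbf F)\quad\text{in }\mathcal C_R. \tag{19}$$
We allow either $a>-1$ with the conormal condition on $\{x_n=0\}$, or $a=0$ with $p=0$ there.

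For noninteger $\sigma>0$ and $R'<R$, the known Schauder estimate is
$$\|p\|_{C^{1+\sigma}(\mathcal C_{R'})}\le C\big(\|p\|_{L^2(\mathcal C_R,x_n^a)}+\|\mathbf F\|_{C^\sigma(\mathcal C_R)}\big). \tag{20}$$
The constant depends on $A$ only through $\Lambda$ and $\|A\|_{C^\sigma}$. This is classical in the Dirichlet case and is [TTV, Theorem 1.1] in the conormal case.

**Lemma 7.** *If $k\ge1$ and $A,\mathbf F\in Z^k(\mathcal C_R)$, then*
$$\|p\|_{Z^{k+1}(\mathcal C_{R'})}\le C\big(\|p\|_{L^2(\mathcal C_R,x_n^a)}+\|\mathbf F\|_{Z^k(\mathcal C_R)}\big).$$

*Proof.* Normalize the sum on the right to be $1$. After decreasing $R$ slightly, Caccioppoli's inequality bounds $p$ in the weighted $H^1$ norm. Fix $R'<R''<R$.

Take $A_r$ and $\mathbf F_r$ as in (17), with $A_r$ symmetric. For small $r$, the matrices $A_r$ are uniformly elliptic. Let $p_r$ solve (19) with data $A_r,\mathbf F_r$, the same type of condition on $\{x_n=0\}$, and $p_r=p$ on the rest of the boundary. It exists by Lax–Milgram and the weighted Poincaré inequality [JV, Lemma 3.2], and it is bounded in weighted $H^1$. By (20), $\nabla p_r$ is bounded in $C^{k-\beta}(\mathcal C_{R''})$.

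The difference $p-p_r$ solves (19) with coefficient $A$ and field
$$(A-A_r)\nabla p_r+\mathbf F-\mathbf F_r.$$
This field is $O(r^\beta\omega(r))$ both in $L^2(\mathcal C_R,x_n^a)$ and in $C^{k-\beta}(\mathcal C_{R''})$. The energy estimate and (20) give
$$\|p-p_r\|_{C^{k+1-\beta}(\mathcal C_{R'})}\le Cr^\beta\omega(r). \tag{21}$$

Next put $K=r^{-\beta}\omega(r)\ge\omega(1)$ and $\rho=cK^{-1/(k+\beta)}$, with $c$ small. By (17) and interpolation, $A_r(x_0+\rho y)$ and $\mathbf F_r(x_0+\rho y)$ are uniformly bounded in $C^{k+\beta}$ as functions of $y$. The corresponding rescaled solution
$$\rho^{-1}\big(p_r(x_0+\rho y)-p_r(x_0)\big)$$
is uniformly bounded for $|y|\le8$, because $\nabla p_r$ is bounded.

Let $x_0\in\overline{\mathcal C_{R'}}$. If $(x_0)_n=0$, apply (20) to the rescaled solution on the half-ball of radius $8$. If $(x_0)_n\ge2\rho$, apply the interior Schauder estimate on the unit ball, where the normalized weight is uniformly smooth and positive. Scaling back, we get $|D^{k+1}p_r|\le C\rho^{-k}$. We also get the bound $C\rho^{-k-\beta}$ for the $C^\beta$ seminorm of $D^{k+1}p_r$ on balls of radius comparable to $\rho$. Together these give
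$$\|p_r\|_{C^{k+1+\beta}(\mathcal C_{R'})}\le C\rho^{-k-\beta}\le Cr^{-\beta}\omega(r). \tag{22}$$
The lemma follows from (21), (22) and Lemma 6(a). ∎

### 3.3. Proof of part (i)

Normalize $\|v\|_{L^2}+\|f\|_{Z^k}=1$ and change variables by $\Phi$. The new coefficient matrix is $(D\Phi)^{-1}(A\circ\Phi)(D\Phi)^{-T}$. By Lemma 6(c) and (d), this matrix and the new right-hand sides lie in $Z^k(\mathcal C_4)$. We keep the same names for the transformed objects.

We can write
$$g=\operatorname{div}\Big(e_nx_n\int_0^1g(x',tx_n)\,dt\Big),$$
and similarly for $f$. The Dirichlet case of Lemma 7 then gives $u,v\in Z^{k+1}(\mathcal C_3)$. Hence $u/x_n=\int_0^1\partial_nu(x',tx_n)\,dt$ belongs to $Z^k(\mathcal C_3)$, and so does $v/x_n$. By (2), $u/x_n\ge c_0$.

As in [TTV], we use the identity $-\operatorname{div}(u^2A\nabla w)=uf-vg$. It is equation (19) with $a=2$, coefficient matrix $(u/x_n)^2A$, and field
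$$\mathbf F=e_n\int_0^1t\,\bar f(x',tx_n)\,dt,\qquad\bar f=\frac u{x_n}f-\frac v{x_n}g.$$
The matrix is uniformly elliptic, and both it and $\mathbf F$ lie in $Z^k(\mathcal C_3)$.

The functions $w$ and $x_n\nabla w$ are bounded, and a cutoff at height $t$ has weighted energy $O(t)$. Therefore $w\in H^1(\mathcal C_3,x_n^2\,dx)$, and $w$ satisfies the conormal weak formulation. Lemma 7 bounds $w$ in $Z^{k+1}(\mathcal C_1)$.

Lemma 6(d) transfers this bound to $\Omega_1$, and Lemma 6(b) gives the assertion for Dini moduli. Finally, $\nabla\gamma,A,f,g$ are Hölder continuous, so (3) follows from [DJV] at first order. ∎

### 3.4. Proof of part (ii)

By Lemma 6(b), $\gamma\in C^1$. Let $\zeta$ be a standard mollifier supported in $B_1'$, and put
$$T(x',t)=\int\gamma(x'+tz)\zeta(z)\,dz.$$
Then $T$ is $C^1$ up to $t=0$, $|\partial_tT|\le L$, and
$$|D^2T(x',t)|\le C\omega(t)/t.$$
To prove the last bound at $t=r$, write $\gamma=\gamma_r+(\gamma-\gamma_r)$ as in (16). In the first summand let the derivatives fall on $\gamma_r$, and in the second let them fall on the mollifier.

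With $\tau=1/(8+8L)$, define
$$\Psi(x)=\big(x',\,x_n+T(x',\tau x_n)\big).$$
Since $7/8\le\partial_n\Psi_n\le9/8$, this is a $C^1$ diffeomorphism of $\overline{\mathcal C_3}$ onto its image. It sends $\{x_n=0\}$ to the graph of $\gamma$, and $\Omega_1\subset\Psi(\mathcal C_2)\subset\Psi(\mathcal C_3)\subset\Omega_4$. Also $|D^2\Psi|\le C\omega(x_n)/x_n$.

We claim that $D\Psi$ has mean oscillation $O(\omega)$. Consider a ball $B_r(x_0)$ with $r$ small. If $(x_0)_n\ge2r$, the Hessian bound and (4) show that $D\Psi$ oscillates by at most $C\omega(r)$ on this ball. Otherwise, integrate the Hessian bound vertically to height $3r$ and then horizontally. This gives
$$|D\Psi(x)-D\Psi(x_0',3r)|\le C\omega(r)(r/x_n)^\alpha\qquad(x\in B_r(x_0)\cap\mathcal C_3).$$
Since $\alpha<1$, the right side has mean $O(\omega(r))$. This proves the claim.

The functions $u\circ\Psi$ and $v\circ\Psi$ solve (1) in $\mathcal C_3$, with data
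$$J\,(D\Psi)^{-1}(A\circ\Psi)(D\Psi)^{-T},\qquad J\,f\circ\Psi,\qquad J\,g\circ\Psi,\qquad\text{where }J=\det D\Psi.$$
The DMO class is preserved by bi-Lipschitz changes of variables and by smooth functions of bounded DMO functions. So these data are DMO. Moreover, $u\circ\Psi$ is $C^1$ up to the flat boundary [DEK, Proposition 2.7], and $u\circ\Psi\ge\frac78c_0x_n$.

The flat case of [DJV, Theorem 1.5], together with interior regularity, now gives $w\circ\Psi\in C^1(\overline{\mathcal C_2})$ and the boundary condition (3). The change of variables multiplies each term of (3) by $J$. Composing with $\Psi^{-1}$ finishes the proof. ∎

## 4. Strictness and sharpness

**Example 1: Theorem A is strictly stronger than [DJV].** Given a modulus $\omega$, let
$$\gamma(x')=\text{const}+\sum_{j\ge1}\omega(2^{-j})\,2^{-j(k+1)}\cos\big(2^jx_1-\tfrac{(k+1)\pi}2\big). \tag{23}$$
The partial sums over $2^j\le1/r$ satisfy (16), so $\gamma\in Z_\omega^{k+1}$. In the sense of distributions,
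$$\partial_1^{k+1}\gamma=\sum_j\omega(2^{-j})\cos(2^jx_1).$$

Take $\omega(2^{-j})\asymp j^{-p}$ with $p>1$, so that $\omega$ is Dini. On an interval of length $2\pi2^{-J}$, the terms with $j<J$ have total oscillation $O(J^{-p})$. The remaining sum has mean zero there. The $L^1$ and $L^2$ norms of a lacunary series are equivalent, so this sum has mean absolute value comparable to $J^{1/2-p}$. Hence $\partial_1^{k+1}\gamma$ is not DMO on any ball when $1<p\le3/2$.

In the remaining examples, $n=2$, $A=I$, and $u$ is a positive harmonic function in $\Omega$ vanishing on $\partial\Omega$. Its harmonic conjugate $u^*$ is locally bounded up to the Lipschitz boundary. Thus $v=uu^*$ is harmonic and vanishes on $\partial\Omega$. For this pair,
$$w=u^*,\qquad\text{so }\nabla w\text{ is }\nabla u\text{ rotated by a right angle.} \tag{24}$$

**Example 2: Theorem A(i) is sharp for every modulus.** Take (23) with $k\ge1$, and the pair (24). The Hopf lemma holds in this domain. If $w\in C^{k+1}$, then $u\in C^{k+1}$. The identity $\gamma'=-\partial_1u/\partial_2u$ on the graph then gives $\gamma\in C^{k+1}$. It also bounds the modulus of continuity of $\gamma^{(k+1)}$ by $C(\sigma(r)+r)$, where $\sigma$ is that of $D^{k+1}w$.

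If $\omega$ is not Dini, convolve $\gamma^{(k+1)}$ with mollifiers having nonnegative Fourier transform. The values at $0$ tend to infinity, so $w\notin C^{k+1}$.

If $\omega$ is Dini, the mean of $\gamma^{(k+1)}(0)-\gamma^{(k+1)}$ over $[0,2\pi2^{-J}]$ is at least $\sum_{j\ge J}\omega(2^{-j})$. Hence $\sigma(r)\ge c\int_0^r\omega(t)\,dt/t$ for small $r$.

**Example 3: the Dini condition is needed at first order.** Let $\omega$ be a nondecreasing modulus with $\omega(0+)=0$ that is not Dini. Put $\gamma(x_1)=-\frac12\int_0^{|x_1|}\omega$. Then $\gamma'$ has modulus of continuity $\omega$, so $\gamma\in Z^1_\omega$ and (5) holds.

The complement of $\Omega$ is convex, so Hopf's lemma gives $u\ge cd$ locally. In particular, $u(t,0)\ge c|t|\omega(|t|)$ for $|t|\le1$. Comparison with the Poisson integral in the upper half-plane gives
$$\frac{u(0,y)}y\ge c\int_{-1}^1\frac{|t|\,\omega(|t|)}{t^2+y^2}\,dt\longrightarrow\infty\qquad(y\downarrow0).$$
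By (24), $w$ is not Lipschitz.

**Example 4: Theorem B cannot give $C^1$.** Let $\gamma$ be the piecewise affine interpolant of $x_1^2$ at the points $0$ and $\pm2^{-j}$, $j\ge0$, continued affinely outside $[-1,1]$. This function is convex. Each corner has interior angle less than $\pi$, so $\nabla u$ tends to zero there. The corners accumulate at the origin, where the interior ball condition gives $u(0,y)\ge cy$. By (24), $\nabla w$ has no continuous extension to the origin.

**Example 5: Theorem B fails for a constant right-hand side.** Let $\gamma=|x_1|/\sqrt3$. Then $\Omega$ is a sector of opening $2\pi/3$, and $u$ is homogeneous of degree $3/2$. The function $v=3x_2^2-x_1^2$ vanishes on $\partial\Omega$ and satisfies $\Delta v=4$. The quotient $v/u$ is homogeneous of degree $1/2$, so it is not Lipschitz.
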